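\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of a sharp spectral inequality for Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the sharp Lieb--Thirring type inequality of power $\frac32$ for Jacobi operators on $\ell^2(\Z)$. A finite piece of the operator is closed up to a ring, and the logarithm of its characteristic polynomial is averaged over a phase attached to the off-diagonal entries. The same argument covers scalar and matrix-valued coefficients. It uses neither sum rules nor the commutation method.
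\end{abstract}

\maketitle

Let $a(n)<0$ and $b(n)\in\R$ be bounded sequences, and let $W$ be the Jacobi operator
\begin{align}
(Wu)(n)=a(n-1)u(n-1)+a(n)u(n+1)+b(n)u(n)
\label{eq:W}
\end{align}
on $\ell^2(\Z)$. When $a(n)\to-1$ and $b(n)\to0$ at infinity, its essential spectrum is $[-2,2]$. We parametrise the eigenvalues outside this interval as $\lambda_j=-k_j-1/k_j$ with real $k_j$ and $|k_j|>1$. This note is concerned with the bound
\begin{align}
\sum_j\left(k_j^2-\frac1{k_j^2}-\log|k_j|^4\right)
\le\sum_{n\in\Z}b(n)^2+2\sum_{n\in\Z}\big(a(n)^2-1-\log a(n)^2\big)\,,
\label{eq:KS}
\end{align}
which goes back to Killip and Simon \cite{KS}. Close to $\pm2$ the summand on the left behaves like $\frac83(|\lambda_j|-2)^{3/2}$. Thus \eqref{eq:KS} is a lattice counterpart of the sharp Lieb--Thirring inequality \cite{LT}
\begin{align*}
\tr\left(-\frac{\mathrm{d}^2}{\mathrm{d}x^2}+V\right)_-^{3/2}\le\frac3{16}\int_\R V(x)_-^2\dd x\,,
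\end{align*}
and Schimmer \cite{Sch} obtained the latter from it by a continuum limit.

Killip and Simon, working on the half-line, derived the bound from a sum rule. This is an identity with an additional non-negative term, which measures the entropy of the spectral measure. For $a\equiv-1$ a trace formula of this kind had been used by Deift and Killip \cite{DK}. Matrix-valued coefficients are treated in \cite{DKS,Simon}, and Missaoui \cite{Mis} recently extended the sum rule to operator-valued coefficients. These proofs rest on a Jost function or a Weyl function, whose zeros, poles, Taylor coefficients and boundary values have to be analysed. Gamboa, Nagel and Rouault \cite{GNR,GNR2} found a different derivation of the sum rule, based on large deviations for random matrices; see also \cite{BSZ}.

Schimmer \cite{Sch} proved \eqref{eq:KS} and its matrix-valued version without sum rules, by adapting the commutation method of Schmincke \cite{Schm} and of Benguria and Loss \cite{BL}. In this approach the eigenvalues are removed one at a time with the help of positive ground states. In the matrix-valued case one also needs the asymptotics of a Riccati equation and a new cut-off after every step. Schimmer observed as well that for $a\equiv-1$ the bound follows from an inequality of Hundertmark and Simon \cite{HS}. For general $a$ that route leads to a different right-hand side \cite{LLS}.

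We will deduce \eqref{eq:KS} from an inequality for finite matrices, Proposition~\ref{prop:finite}, in which no tridiagonal structure appears. The summand on the left of \eqref{eq:KS} is a quadratic polynomial minus a logarithmic potential. Summed over the eigenvalues of a matrix, these two parts become the trace of a square and an integral of the logarithm of a determinant. After averaging over a phase, the trace can be computed and the determinant is estimated by Jensen's formula. Convexity then transfers the result to $W$. We never need to know anything about the solutions of the eigenvalue equation. Multiplicities and the two components of $\R\setminus[-2,2]$ require no separate treatment, and the coefficients of $W$ are not approximated. What we obtain is the inequality; the full sum rule is not claimed.

The individual ingredients are known, and we reprove them in the form needed. The logarithmic potential in Lemma~\ref{lem:potential} is that of the semicircle law, and its connection with \eqref{eq:KS} is central to \cite{GNR,BSZ}. Bounding a phase average by continuing the phase into the unit disc is the device of Herman \cite{Her}. In our setting it expresses that the Lyapunov exponent of a periodic operator, as given by the Thouless formula \cite{Tho,CS}, is non-negative. The convexity step is Peierls' inequality. On the continuum, Frank, Gontier and Lewin \cite{FGL} showed that periodic and decaying potentials have the same Lieb--Thirring constants, deducing the periodic inequality from the usual one. Here the periodic inequality is proved first. To our knowledge, these ingredients have not previously been combined into a proof of \eqref{eq:KS}.

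Section~\ref{sec:main} contains the precise statements. The inequalities are proved in Section~\ref{sec:proof}, and in Section~\ref{sec:sharp} we check that equality occurs.

\section{Statement of the results}\label{sec:main}

The following two theorems are Theorems 1.1 and 1.2 of \cite{Sch}. All terms in the sums are non-negative, so we allow the value $+\infty$ and need no summability assumptions.

\begin{theorem}\label{th:scalar}
Let $a(n)<0$ and $b(n)\in\R$ be bounded. Then the eigenvalues of \eqref{eq:W} outside $[-2,2]$ satisfy \eqref{eq:KS}. For $a\equiv-1$ the right-hand side reduces to $\sum_nb(n)^2$. The inequality is sharp: for each $k>1$ there is an operator \eqref{eq:W} for which both sides equal $k^2-k^{-2}-\log k^4$.
\end{theorem}

Now let $A(n),B(n)\in\C^{m\times m}$ be bounded sequences with $A(n)$ invertible and $B(n)$ Hermitian. Then
\begin{align}
(Wu)(n)=A(n-1)^*u(n-1)+A(n)u(n+1)+B(n)u(n)
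\label{eq:Wmatrix}
\end{align}
defines a bounded self-adjoint operator on $\ell^2(\Z,\C^m)$. For an invertible matrix $A$ and a Hermitian matrix $B$ of the same, arbitrary size we write
\begin{align*}
\E(A,B)=\tr(B^2)+2\Big(\tr(AA^*-\id)-\log\det(AA^*)\Big)\,.
\end{align*}
This is non-negative, since $\mu-1-\log\mu\ge0$ for each eigenvalue $\mu$ of $AA^*$.

\begin{theorem}\label{th:matrix}
Let $\lambda_j=-k_j-1/k_j$, $|k_j|>1$, be the eigenvalues of \eqref{eq:Wmatrix} outside $[-2,2]$, and let $m_j$ be their multiplicities. Then
\begin{align}
\sum_jm_j\left(k_j^2-\frac1{k_j^2}-\log|k_j|^4\right)\le\sum_{n\in\Z}\E\big(A(n),B(n)\big)\,.
\label{eq:KSmatrix}
\end{align}
For $A\equiv-\id$ the right-hand side reduces to $\sum_n\tr\big(B(n)^2\big)$. The inequality is sharp for every $m$.
\end{theorem}

\section{The proof of the inequalities}\label{sec:proof}

It suffices to prove \eqref{eq:KSmatrix}, which contains \eqref{eq:KS} as the case $m=1$.

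\subsection{Representation as a logarithmic potential}
Write $\lambda\in\R$ as $\lambda=-k-1/k$ with $k\in\C$ and $|k|\ge1$, and set
\begin{align*}
F(\lambda)=\re\big(k^2-k^{-2}\big)-\log|k|^4\,.
\end{align*}
If $|\lambda|\le2$, then $|k|=1$ and $F(\lambda)=0$. If $|\lambda|>2$, then $k$ is real, and differentiation gives $F'(\lambda)=2(k^{-1}-k)=2\sgn(\lambda)\sqrt{\lambda^2-4}$. Hence $F$ is continuous, non-negative and convex on $\R$. The left-hand side of \eqref{eq:KSmatrix} is $\sum_jm_jF(\lambda_j)$.

We will use the expansion
\begin{align}
\log|1-w\e^{\ii t}|=-\re\sum_{n=1}^\infty\frac{w^n\e^{\ii nt}}{n}\,,\qquad|w|\le1\,.
\label{eq:series}
\end{align}
It holds for almost every $t$, and also in $L^2(0,2\pi)$ because the coefficients are square-summable. Let $\sigma$ be the probability measure $\frac1{2\pi}(1-\cos2t)\dd t$ on $[0,2\pi]$.

\begin{lemma}\label{lem:potential}
For all $\lambda\in\R$,
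\begin{align*}
F(\lambda)=\lambda^2-2-4\int_0^{2\pi}\log|\lambda+2\cos t|\dd\sigma(t)\,.
\end{align*}
\end{lemma}

\begin{proof}
Since $\lambda+2\cos t=-k(1-k^{-1}\e^{\ii t})(1-k^{-1}\e^{-\ii t})$, we find from \eqref{eq:series} that
\begin{align*}
\log|\lambda+2\cos t|=\log|k|-2\sum_{n=1}^\infty\frac{\re(k^{-n})}{n}\cos nt\,.
\end{align*}
Only the constant term and the term $n=2$ contribute to the integral against $\sigma$, which therefore equals $\log|k|+\frac12\re(k^{-2})$. The claim follows from $\lambda^2-2=\re(k^2+k^{-2})$.
\end{proof}

\subsection{An inequality for finite matrices}
Every polynomial $p$ with $p(0)\neq0$ satisfies Jensen's bound
\begin{align}
\frac1{2\pi}\int_0^{2\pi}\log|p(\e^{\ii\theta})|\dd\theta\ge\log|p(0)|\,.
\label{eq:jensen}
\end{align}
Indeed, $p(z)/p(0)$ is a product of factors $1-wz$. By \eqref{eq:series} the mean of $\log|1-w\e^{\ii\theta}|$ is zero if $|w|\le1$. If $|w|>1$ it is $\log|w|>0$, because $|1-w\e^{\ii\theta}|=|w|\,|1-\overline{w}^{\,-1}\e^{\ii\theta}|$.

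\begin{proposition}\label{prop:finite}
Let $S\in\C^{d\times d}$ be invertible, let $C\in\C^{d\times d}$ be Hermitian, and put $M(\theta)=C+\e^{\ii\theta}S+\e^{-\ii\theta}S^*$. Then
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}\tr F\big(M(\theta)\big)\dd\theta\le\E(S,C)\,.
\end{align*}
\end{proposition}

\begin{proof}
Consider the polynomials
\begin{align*}
p_t(z)=\det\big(S^*+z(C+2\cos t)+z^2S\big)\,.
\end{align*}
They satisfy $|p_t(\e^{\ii\theta})|=|\det(M(\theta)+2\cos t)|$ and $|p_t(0)|^2=\det(SS^*)$. Summing the identity of Lemma~\ref{lem:potential} over the eigenvalues of the Hermitian matrix $M(\theta)$ gives
\begin{align*}
\tr F\big(M(\theta)\big)=\tr\big(M(\theta)^2\big)-2d-4\int_0^{2\pi}\log|p_t(\e^{\ii\theta})|\dd\sigma(t)\,.
\end{align*}
We average this over $\theta$. The mean of $\tr\big(M(\theta)^2\big)$ is $\tr(C^2)+2\tr(SS^*)$. In the last term the integrand is bounded from above, so the two integrations may be interchanged. By \eqref{eq:jensen}, the mean of this term is then at most $-2\log\det(SS^*)$. Together with $-2d=-2\tr\id$, these contributions add up to $\E(S,C)$.
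\end{proof}

\subsection{Passage to the Jacobi operator}
We claim that every finite orthonormal system $u_1,\dots,u_r$ in $\ell^2(\Z,\C^m)$ satisfies
\begin{align}
\sum_{i=1}^rF\big(\ip{Wu_i,u_i}\big)\le\sum_{n\in\Z}\E\big(A(n),B(n)\big)\,.
\label{eq:system}
\end{align}
Applied to eigenfunctions of $W$, this bounds every finite partial sum on the left of \eqref{eq:KSmatrix}, and so it proves \eqref{eq:KSmatrix}.

The left-hand side of \eqref{eq:system} is continuous in the $u_i$. Truncation followed by the Gram--Schmidt procedure approximates the system by finitely supported orthonormal systems. We may therefore assume that, for some $N\ge1$, all $u_i(n)$ vanish for $|n|\ge N$. On the finite-dimensional space $\ell^2(\{-N,\dots,N\},\C^m)$ define
\begin{align*}
(Cv)(n)=B(n)v(n)\,,\qquad(Sv)(n)=A(n)v(n+1)\,,\qquad\text{where }v(N+1):=v(-N)\,.
\end{align*}
The cyclic shift is unitary, so $S$ is invertible and $SS^*$ is block diagonal with blocks $A(n)A(n)^*$. Consequently
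\begin{align}
\E(S,C)=\sum_{n=-N}^N\E\big(A(n),B(n)\big)\le\sum_{n\in\Z}\E\big(A(n),B(n)\big)\,.
\label{eq:partial}
\end{align}

Fix $\theta$ and let $M(\theta)$ be as in Proposition~\ref{prop:finite}. The vectors $v_i(n)=\e^{-\ii n\theta}u_i(n)$, $|n|\le N$, are orthonormal. They vanish at $n=\pm N$, so the bond joining these two sites does not contribute to the quadratic form. On all other bonds the phases cancel, and we obtain
\begin{align*}
\ip{M(\theta)v_i,v_i}
=\sum_{n\in\Z}\Big(\ip{B(n)u_i(n),u_i(n)}+2\re\ip{A(n)u_i(n+1),u_i(n)}\Big)
=\ip{Wu_i,u_i}\,.
\end{align*}
Expanding $v_i$ in an eigenbasis of $M(\theta)$ and using first the convexity and then the non-negativity of $F$, we conclude that
\begin{align*}
\sum_{i=1}^rF\big(\ip{Wu_i,u_i}\big)
\le\sum_{i=1}^r\big\langle F\big(M(\theta)\big)v_i,v_i\big\rangle
\le\tr F\big(M(\theta)\big)\,.
\end{align*}
The left-hand side does not depend on $\theta$. Averaging over $\theta$ and applying Proposition~\ref{prop:finite} and \eqref{eq:partial} gives \eqref{eq:system}. \qed

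\section{The inequalities are sharp}\label{sec:sharp}

As in \cite{Sch}, we use the reflectionless operator with one eigenvalue from \cite{SZ}. Fix $k>1$ and put $c_n=k^n+k^{-n}$ and $r_n=c_{n+1}/c_n$. Then $r_n\to k^{\pm1}$ as $n\to\pm\infty$, and
\begin{align}
r_{n+1}+\frac1{r_n}=k+\frac1k\,.
\label{eq:recursion}
\end{align}
Define
\begin{align*}
a(n)=-\sqrt{\frac{r_{n+1}}{r_n}}\,,\qquad
b(n)=r_n-r_{n+1}=\frac1{r_n}-\frac1{r_{n-1}}\,,\qquad
\psi(n)=\frac1{\sqrt{c_nc_{n+1}}}\,.
\end{align*}
Then $a(n)\to-1$ and $b(n)\to0$ at infinity, and $\psi\in\ell^2(\Z)$. We have $a(n-1)\psi(n-1)=-r_n\psi(n)$ and $a(n)\psi(n+1)=-\psi(n)/r_n$, so \eqref{eq:recursion} shows that $W\psi=-(k+1/k)\psi$. The left-hand side of \eqref{eq:KS} is thus at least $k^2-k^{-2}-\log k^4$.

On the other hand $a(n)^2-1=-b(n)/r_n$, and hence
\begin{align*}
b(n)^2+2\big(a(n)^2-1-\log a(n)^2\big)
=\left(\frac1{r_{n-1}^2}+2\log r_n\right)-\left(\frac1{r_n^2}+2\log r_{n+1}\right).
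\end{align*}
The sum over $n\in\Z$ telescopes to $k^2-k^{-2}-\log k^4$. Since \eqref{eq:KS} has already been proved, both of its sides must equal this number. Choosing $A(n)=a(n)\id$ and $B(n)=b(n)\id$ multiplies both sides by $m$ and gives equality in \eqref{eq:KSmatrix}. This completes the proofs of Theorems~\ref{th:scalar} and~\ref{th:matrix}. \qed

\end{document}
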